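\documentclass[authoryear,preprint,12pt]{elsarticle}

\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathop{\rm tr}}
\begin{document}

\begin{frontmatter}

\title{Quantum Mechanics of Partially Populated States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The partial Fermi distribution, which fills a level in steps of $1/\ell$, belongs to an ideal quantum gas with tunable potentials and hoppings if and only if $\ell+1$ is a power of two. Continuous filling is realizable as well. The Hamiltonian is only required to be differentiable in the couplings; the unitary symmetry on which earlier no-go theorems rest is not assumed. More generally, \emph{all} distributions which such gases can attain under the Pauli bound are determined. Up to a constant, they are the superpositions of Fermi distributions with fractional charges adding up to at most one.
\end{abstract}

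\end{frontmatter}

Ideal gases are distinguished by the way in which they populate a single energy level. Bosons do so without limit, Fermions at most once, and the intermediate statistics of \citet{gentile1940} stops at some integer $\ell$. \citet{treumann2013} kept the Pauli bound but admitted the fractions $0,1/\ell,\dots,1$, which amounts to Gentile's counting in rescaled units. With $u=(\epsilon-\mu)/k_BT$, the partition function of one level and the \emph{partial} Fermi distribution are
\begin{equation}\label{eq-partial}
Z_\ell(u)=\sum_{j=0}^{\ell}\mathrm{e}^{-ju/\ell},\qquad
\langle n\rangle_\ell=\frac1\ell\left[\frac{1}{\mathrm{e}^{u/\ell}-1}-\frac{\ell+1}{\mathrm{e}^{(\ell+1)u/\ell}-1}\right].
\end{equation}
This distribution has been applied to violent relaxation \citep{tb2013}, but its quantum mechanical justification was left open, and the available results speak against one. For every $\ell\geq2$, Gentile's counting is incompatible with a unitary action of the group $U(d)$ which mixes $d$ one-particle states \citep{poly1996,greenberg1999,zhou2020,zhou2025}. \citet{medina2024} classified the statistics admitting such an action for all $d$. When the occupation is bounded, the partition function of a level must be a polynomial in the fugacity with real zeros only. The free paraparticles of \citet{wang2025,wang2026} also carry this action.

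What remains possible when the symmetry is dropped, and only the spectrum of an ideal gas is demanded? Below this question is answered for all statistics obeying the Pauli bound. The spectrum alone turns out to fix the algebraic form of the Hamiltonian (result I). This form admits Eq.~(\ref{eq-partial}) precisely for $\ell=1,3,7,15,\dots$ (II). It also determines all distributions attainable in the thermodynamic limit (III), and all exactly realizable countings (IV).

Consider a chain of $d$ sites. Its one-particle Hamiltonian $h$ is a real symmetric tridiagonal matrix with potentials $v_i$, hoppings $t_i$, and eigenvalues $\epsilon=(\epsilon_1,\dots,\epsilon_d)$. A statistics is a finite list $S$ of occupation vectors $n\in\mathbb{R}^d$, repetitions allowed, which is invariant under permutations of the entries. The \emph{Pauli bound} means $S\subset[0,1]^d$, and Eq.~(\ref{eq-partial}) corresponds to $S=\{0,1/\ell,\dots,1\}^d$. By an \emph{ideal gas} we mean a family of Hermitian operators $H(h)$ on a fixed Hilbert space, differentiable at $h=0$, such that for all $h$, with multiplicities,
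\begin{equation}\label{eq-ideal}
\mathrm{spec}\,H(h)=\{\,n\cdot\epsilon(h):\ n\in S\,\}.
\end{equation}
No creation operators, commutation relations, locality or symmetry are presupposed. Some regularity is indispensable, since otherwise one could write the numbers (\ref{eq-ideal}) on the diagonal of a matrix for any $S$. For $s>0$ the operator $H(sh)/s$ also has the spectrum (\ref{eq-ideal}), and so has its limit for $s\to0$. We may therefore replace $H$ by its derivative and take it to be linear,
\begin{equation}
H(h)=N(v)+\sum_{i=1}^{d-1}t_iK_i,\qquad N(v)=\sum_{i=1}^d v_iN_i .
\end{equation}

The first task is to find the commutators of these operators. Let $d\geq3$. Two Hermitian matrices $A,B$ commute if their eigenvalues can be ordered such that $xA+yB$ has eigenvalues $xa_j+yb_j$ for all real $x,y$ \citep{motzkin1952}. Hence, if two chain matrices $h,h'$ commute, so do $H(h)$ and $H(h')$, and their joint eigenvalues are $(n\cdot\epsilon,n\cdot\epsilon')$. In particular the $N_i$ commute and have joint spectrum $S$. Every operator then splits into components $X$ of definite \emph{weight} $\beta$, a linear form with $[N(v),X]=\beta(v)X$. Put $\alpha_i(v)=v_i-v_{i+1}$. Since $K_i$ commutes with $N(v)$ whenever $\alpha_i(v)=0$, it is a finite sum over real numbers $q$,
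\begin{equation}
K_i=\sum_q e_i^q,\qquad [N(v),e_i^q]=q\,\alpha_i(v)\,e_i^q,\qquad (e_i^q)^\dagger=e_i^{-q}.
\end{equation}
For generic $v$ the eigenvalues of $N(v)+tK_i$ are $n\cdot v+O(t^2)$, so first-order perturbation theory gives $e_i^0=0$. For $|i-j|\geq2$ we have $[K_i,K_j]=0$, and separation of weights gives $[e_i^p,e_j^q]=0$.

Neighbouring bonds need more work. Switch off all couplings outside three consecutive sites, called $1,2,3$, which leaves an ideal gas with $d=3$. Call $h$ generic if the $\epsilon_i$ are distinct and different vectors $n$ give different numbers $n\cdot\epsilon$. For such $h$ let $P_n(h)$ be the eigenprojection belonging to $n\cdot\epsilon$, and define
\begin{equation}
Q(h)=\sum_n\Big(\sum_i n_i\epsilon_i^2\Big)P_n(h),\qquad
P_n=\prod_{n'\neq n}\frac{H(h)-n'\cdot\epsilon}{(n-n')\cdot\epsilon},
\end{equation}
where sum and product run over distinct vectors. The operator $Q$ does not depend on the numbering of the $\epsilon_i$, and it commutes with $H$.

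The essential point is that $Q$ extends analytically to a neighbourhood of every diagonal matrix $h=\mathrm{diag}(v)$ other than the multiples of the identity. If the $v_i$ are distinct, then $(\epsilon,t)$ are analytic coordinates there. Each matrix element of $P_n$ is an analytic function divided by a product of linear forms in these coordinates, and it is bounded by one. The numerator therefore vanishes on the hyperplane of the first form and is divisible by it. Repeating this removes the whole denominator.

If instead $v_j=v_k\neq v_i$, then $\epsilon_i$, $\bar\epsilon=(\epsilon_j+\epsilon_k)/2$ and $\epsilon_j\epsilon_k$ are analytic nearby. With $\mathcal{N}=N_1+N_2+N_3$, the analytic operator $(H-\bar\epsilon\mathcal{N})/(\epsilon_i-\bar\epsilon)$ has eigenvalues
\[
n_i+\frac{(n_j-n_k)(\epsilon_j-\epsilon_k)}{2(\epsilon_i-\bar\epsilon)} ,
\]
which cluster around the finitely many values of $n_i$. The spectral projections of the clusters are contour integrals of the resolvent, hence analytic. So are $M=\sum_n n_iP_n$ and
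\[
Q=2\bar\epsilon H-\epsilon_j\epsilon_k\,\mathcal{N}+(\epsilon_i-\epsilon_j)(\epsilon_i-\epsilon_k)M .
\]

We may thus expand $Q=\sum t_1^at_2^b\,Q_{ab}(v)$, with coefficients continuous at all $v$ whose entries are not all equal. When $t_1t_2=0$, the matrix $h^2$ is tridiagonal and commutes with $h$, so that $Q=H(h^2)$. This gives
\[
Q_{10}=(v_1+v_2)K_1,\qquad Q_{01}=(v_2+v_3)K_2,\qquad Q_{20}=N_1+N_2 .
\]
At orders $t_1t_2$ and $t_1^2t_2$ the identity $[H,Q]=0$ reads
\begin{gather}
[N(v),Q_{11}]=(v_1-v_3)[K_1,K_2],\label{eq-o2}\\
[N(v),Q_{21}]+[K_1,Q_{11}]+[K_2,N_1+N_2]=0.\label{eq-o3}
\end{gather}
Take the component of weight $p\alpha_1+q\alpha_2$ in Eq.~(\ref{eq-o2}), with $p\neq q$, at a point where $\alpha_1=q$ and $\alpha_2=-p$. The left side vanishes while $v_1-v_3\neq0$, whence $[e_1^p,e_2^q]=0$. The other components show that $Q_{11}=\sum_q q^{-1}[e_1^q,e_2^q]$, up to a term of weight zero.

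Next take the component of weight $(p+q)\alpha_1+q\alpha_2$, $q\neq0$, in Eq.~(\ref{eq-o3}), at a point $v$ with entries not all equal where this form vanishes. Neither $Q_{21}$ nor the weight-zero term contributes, and $[e_2^q,N_1+N_2]=-qe_2^q$. Together with the mirror image of this argument we obtain, for $|i-j|=1$,
\begin{equation}\label{eq-rel}
[e_i^p,e_j^q]=0\quad(p\neq q),\qquad
\big[e_i^p,[e_i^q,e_j^q]\big]=q^2\,\delta_{p,-q}\,e_j^q .
\end{equation}

These relations determine the algebra. For $|p|\neq|q|$ they show that $e_i^p$ commutes with $e_j^{-q}$ and with $[e_j^q,e_i^q]$. It then commutes also with $e_i^q=q^{-2}[e_j^{-q},[e_j^q,e_i^q]]$. Operators with different $|q|$ therefore always commute.

Fix $q>0$, and set $x_i=e_i^q/q$, $y_i=x_i^\dagger$, $k_i=[x_i,y_i]$. For neighbours $i,j$ put $z=[x_i,x_j]$. Equation~(\ref{eq-rel}) says that
\[
[x_i,y_j]=0,\qquad [x_i,z]=0,\qquad [y_i,z]=x_j,\qquad [z,y_j]=x_i .
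\]
The Jacobi identity yields $[k_i,x_j]=-x_j$ and $[k_i,z]=z$. Taking the adjoint gives $[k_i,y_j]=y_j$. Hence $[k_i,x_i]=[k_i,[z,y_j]]=2x_i$, and $[k_i,k_j]=0$ follows. With their adjoints and the relations for distant bonds, these are Serre's defining relations of $sl(d)$ \citep[\S18.3]{humphreys1972}. So there are mutually commuting unitary representations $\pi_q$ of $su(d)$ with $\pi_q(E_{i,i+1})=x_i$, where $E_{ij}$ denotes the matrix units.

The Hermitian operators $N_i-\sum_{q>0}q\,\pi_q(E_{ii}-1/d)$ commute with all $e_j^p$ and with each other. On a joint eigenspace, with eigenvalues $c_i$, the trace of $H(h)$ is the dimension times $\sum_i c_iv_i$. By Eq.~(\ref{eq-ideal}) this trace can take only finitely many values while the spectrum of $h$ is fixed. It therefore stays constant when $h=E_{ii}$ is rotated continuously into $E_{i+1,i+1}$, and all $c_i$ are equal. Decomposing the $\pi_q$ into irreducible parts, we have proved the following.

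\begin{quote}
(I) \emph{For $d\geq3$ every linear ideal gas is an orthogonal sum of blocks}
\begin{equation}\label{eq-block}
H(h)=c\tr h+\sum_a q_a\,\rho_a(h).
\end{equation}
\emph{In each block $c$ is real, the charges $q_a>0$ are distinct, and the $\rho_a$ act on separate tensor factors. Each $\rho_a$ is the irreducible representation of $u(d)$ given by a nonempty Young diagram with fewer than $d$ rows.}
\end{quote}

Conversely, every such sum is an ideal gas. It even has the spectrum (\ref{eq-ideal}) for all Hermitian $h$, and so on any lattice. The occupation vectors of a block are $c(1,\dots,1)+\sum_aq_aw_a$, with $w_a$ a weight of $\rho_a$. If the diagram of $\rho_a$ has $b_a$ columns, the entries of $w_a$ range from $0$ to $b_a$. The Pauli bound thus becomes
\begin{equation}\label{eq-pauli}
c\geq0,\qquad c+\sum_aq_ab_a\leq1 .
\end{equation}
The symmetric theories mentioned at the beginning correspond to a single common charge. Result (I) is a spectral rigidity theorem of the kind proved for $sl(2)$ by \citet{stessin2023}, whose hypotheses involve spectra of products of the generators. Here only the Hamiltonian itself is used.

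We turn to Eq.~(\ref{eq-partial}). Let $m$ be the number of binary digits of $\ell$. If $\ell=2^m-1$, take $m$ species of ordinary Fermions $\psi_{ia}$ and put
\begin{equation}\label{eq-binary}
H(h)=\sum_{a=0}^{m-1}q_a\sum_{i,j}h_{ij}\,\psi^\dagger_{ia}\psi_{ja},\qquad q_a=2^a/\ell .
\end{equation}
Each integer from $0$ to $\ell$ has exactly one binary expansion, so this local Hamiltonian has the required spectrum. The underlying identity $\sum_{j<2^m}x^j=\prod_{a<m}(1+x^{2^a})$ is Euler's, and equivalences between gases based on such identities are known \citep[cf.][]{spector1998}. What has to be shown is that nothing else can happen.

Suppose that an ideal gas with $S=\{0,1/\ell,\dots,1\}^d$ exists for some $d\geq m+2$, and measure occupations and charges in units of $1/\ell$. Every nontrivial $\rho_a$ has two weights differing by $(1,-1,0,\dots,0)$, so the charges are integers. No vector occurs twice in $S$, which has two consequences. First, no charge in a block is a sum of other, distinct charges of that block. Otherwise, shifting the weight of the former factor, or the weights of all the latter, by $(1,-1,0,\dots,0)$ would produce the same vector. Second, each $\rho_a$ has only simple weights. Such a representation is an exterior power, a symmetric power, or the dual of a symmetric power \citep[Theorem 4.6.3]{howe1995}.

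Consider the block containing a vector
\begin{equation}\label{eq-vector}
n=(\ell,\,0,\,1,\,2,\,4,\dots,2^{m-1},\dots)=c(1,\dots,1)+\sum_aq_aw_a .
\end{equation}
Its first two entries are the extreme ones. Hence $c=0$ and $\sum_aq_ab_a=\ell$, and each $w_a$ begins with $(b_a,0)$. For a symmetric power all further entries of $w_a$ then vanish. For a dual symmetric power they all equal $b_a$, and the third entry of $n$ forces $b_a=1$. Thus, from the third place on, every $w_a$ has entries $0$ or $1$, and each of the numbers $1,2,\dots,2^{m-1}$ is a sum of distinct charges.

In particular $1$ is a charge. Assume that $1,2,\dots,2^{j-1}$ are charges, with $j<m$. Any other positive integer below $2^j$ is a sum of several of these and so is not a charge. The charges below $2^j$ then add up to only $2^j-1$, and $2^j$ must itself be a charge. By induction,
\[
\ell=\sum_aq_ab_a\geq1+2+\dots+2^{m-1}=2^m-1\geq\ell .
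\]
Equality leaves no room for further charges or further columns. The block is therefore a sector of Eq.~(\ref{eq-binary}) with fixed particle numbers. Different blocks give different sectors, because $S$ has no repetitions. For $\ell\geq3$ the $m+2$ entries displayed in Eq.~(\ref{eq-vector}) are distinct, and the argument applies to every vector containing all of them in any order. Counting the vectors which miss one of them gives the last statement of the next result.

\begin{quote}
(II) \emph{Let $\ell$ have $m$ binary digits, and let $d\geq m+2$. An ideal gas with the partial occupations $\{0,1/\ell,\dots,1\}^d$ exists if and only if $\ell=2^m-1$. For $\ell\geq3$, every linear realization is unitarily equivalent to Eq.~(\ref{eq-binary}) outside an invariant subspace containing at most the fraction $(m+2)[\ell/(\ell+1)]^d$ of all states.}
\end{quote}

Some condition on $d$ is necessary. For $d=2$ the vectors with fixed $n_1+n_2$ form a spin multiplet of charge $1/\ell$, and every $\ell$ is possible.

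In the admissible cases the distribution, and the function $f_\ell(z)=P\lambda_T^3/k_BT$ in the equation of state of the homogeneous gas, are exactly
\begin{equation}
\langle n\rangle_\ell=\sum_{a=0}^{m-1}\frac{q_a}{1+\mathrm{e}^{q_au}},\qquad
f_\ell(z)=\sum_{a=0}^{m-1}q_a^{-3/2}f_{5/2}(z^{q_a}).
\end{equation}
Here $q_a=2^a/\ell$, $z$ is the fugacity, $\lambda_T$ the thermal wavelength, and $f_{5/2}$ the usual Fermi function. The approximation to $f_\ell$ given by \citet{treumann2013} is the term $a=0$. This species also governs the dilute limit $\langle n\rangle_\ell\simeq\ell^{-1}\mathrm{e}^{-u/\ell}$, which is a Boltzmann law at temperature $\ell T$ rather than $T$.

Continuous occupation is obtained from infinitely many species with charges $\frac12,\frac14,\frac18,\dots$. On a finite chain the sum in Eq.~(\ref{eq-binary}) then converges in norm, and Vi\`ete's product gives, for the normalized trace,
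\begin{equation}\label{eq-viete}
\frac{1-\mathrm{e}^{-u}}{u}=\prod_{a=1}^\infty\frac{1+\mathrm{e}^{-u/2^a}}{2},\qquad
\langle n\rangle=\frac1u-\frac{1}{\mathrm{e}^u-1}=\sum_{a=1}^\infty\frac{2^{-a}}{1+\mathrm{e}^{u/2^a}} .
\end{equation}
This is Treumann's continuum distribution. Because of its tail $1/u$, it should be used in a bounded band; a homogeneous gas would have infinite density.

One might hope to obtain the missing values of $\ell$ at least in the thermodynamic limit, with a list $S$ that is not exactly a product. To decide this, take any sequence of ideal gases with $d\to\infty$ which obey the Pauli bound. Let $\Xi(u_1,\dots,u_d)=|S|^{-1}\sum_{n\in S}\mathrm{e}^{-n\cdot u}$ be the grand partition function divided by the number of states. Assume only that the thermodynamic potential becomes a sum over levels. That is, for some $R>0$ and some function $\omega$ on $[-R,R]$,
\begin{equation}\label{eq-thermo}
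\Delta_d=\sup_{|u_i|\leq R}\Big|\log\Xi(u_1,\dots,u_d)-\sum_{i}\omega(u_i)\Big|=o(d).
\end{equation}
The mean occupation is then $-\omega'(u)$, and $\omega(0)=0$. We show that $\mathrm{e}^\omega$ belongs to the class $\mathcal{B}$ of finite or infinite products
\begin{equation}\label{eq-class}
F(u)=\mathrm{e}^{-cu}\prod_j\big(1-p_j+p_j\mathrm{e}^{-q_ju}\big),\qquad c\geq0,\quad c+\sum_jq_j\leq1,
\end{equation}
with $q_j>0$ and $0<p_j<1$.

This class is compact under uniform convergence on $[-R,R]$. To see this, order the $q_j$ decreasingly, padding with zeros, so that $q_j\leq1/j$. Put $\bar n=c+\sum_jp_jq_j$. Then $\log F+\bar nu$ is a sum of terms $\log(1-p_j+p_j\mathrm{e}^{-q_ju})+p_jq_ju$, each lying between $0$ and $q_j^2u^2/8$. Convergence of $\bar n$ and of every $p_j,q_j$, which holds along a subsequence of any sequence, therefore implies uniform convergence of $F$. The constraints read $\sum_jp_jq_j\leq\bar n\leq1-\sum_j(1-p_j)q_j$, and they survive the limit by Fatou's lemma. Factors with $p_j=0$ or $1$ are absorbed in $\mathrm{e}^{-cu}$.

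To a block $\sigma$ of the form (\ref{eq-block}) assign the function $F_\sigma$ with the same $c$ and with one factor for each column of each diagram. A column of height $r$ in $\rho_a$ has $q_j=q_a$ and $p_j=r/d$. By Eq.~(\ref{eq-pauli}), $F_\sigma\in\mathcal{B}$. Let $\Xi_\sigma$ be the normalized partition function of the block. If at most $k$ of the $u_i\in[-R,R]$ are nonzero, then
\begin{equation}\label{eq-estimate}
\Big|\log\Xi_\sigma(u_1,\dots,u_d)-\sum_i\log F_\sigma(u_i)\Big|\leq C\,k^{3/2}d^{-1/2},
\end{equation}
where $C$ stands for constants depending only on $R$. This is a version of the character asymptotics of \citet{vershik1982}. We need it uniformly in the number of columns and charges, so we derive it.

Take one factor, of charge $q\leq1$ and with column heights $r_1,\dots,r_b$, and let the nonzero entries be among $u_1,\dots,u_k$. Its highest weight vector is the tensor product of those of the exterior powers $\Lambda^{r_j}$. By Schur's lemma, the normalized character at $X=\mathrm{diag}(\mathrm{e}^{-qu_i})$ is the expectation value of $g^\dagger Xg$ in this vector, averaged over $g\in U(d)$ with Haar measure. The expectation value is the product of the leading principal minors of $g^\dagger Xg$ of orders $r_j$. The normalized character is thus $\mathbb{E}\,\mathrm{e}^{\Phi}$, with
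\[
\Phi(g)=\sum_{j=1}^b\log\det(1+AG_j),\qquad A=\mathrm{diag}(\mathrm{e}^{-qu_i}-1)_{i\leq k}.
\]
Here $G_j$ is the upper left $k\times k$ corner of the projection onto the first $r_j$ columns of $g$.

For $0\leq G\leq1$ one has $1+G^{1/2}AG^{1/2}\geq\mathrm{e}^{-R}$, so that
\[
(1+AG)^{-1}=1-AG^{1/2}(1+G^{1/2}AG^{1/2})^{-1}G^{1/2}
\]
has operator norm at most $C$. The gradient $(1+AG)^{-1}A$ of $\log\det(1+AG)$ therefore has Hilbert--Schmidt norm at most $Cq\sqrt k$. The entries of $G_j-r_j/d$ have mean square at most $1/d$: the diagonal ones are centred beta variables, and the squared moduli of the off-diagonal entries in a row of a projection add up to at most $1/4$. The mean Hilbert--Schmidt norm of $G_j-r_j/d$ is thus at most $k/\sqrt d$. Replacing each $G_j$ by $r_j/d$, which produces the factors of $F_\sigma$, then changes $\mathbb{E}\Phi$ by at most $Cqb\,k^{3/2}d^{-1/2}$.

Moreover, $\Phi$ is Lipschitz on $U(d)$, in Hilbert--Schmidt norm, with constant $L\leq Cqb\sqrt k$. The logarithmic Sobolev inequality on $U(d)$ \citep{meckes2013} gives, for any such function, $0\leq\log\mathbb{E}\,\mathrm{e}^\Phi-\mathbb{E}\Phi\leq CL^2/d$. Adding the errors of all factors, with $\sum_aq_ab_a\leq1$, proves Eq.~(\ref{eq-estimate}).

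Now fix points $u^{(1)},\dots,u^{(s)}$ in $[-R,R]$, and put $\delta_{\sigma i}=\log F_\sigma(u^{(i)})-\omega(u^{(i)})$. Choose integers $\kappa\to\infty$ with $\kappa=o(d)$ and $\Delta_d=o(\kappa)$. Give the value $u^{(i)}$ to $\nu_i\kappa$ of the levels, where $\nu_i\in\{0,1,2\}$, and the value $0$ to the rest. If $W_\sigma$ is the fraction of states in block $\sigma$, Eqs.~(\ref{eq-thermo}) and (\ref{eq-estimate}) give
\[
\sum_\sigma W_\sigma\exp\Big(\kappa\sum_i\nu_i\delta_{\sigma i}\Big)=\mathrm{e}^{o(\kappa)} .
\]
Let $W'_\sigma$ be the probabilities proportional to the terms of this sum for $\nu=(1,\dots,1)$. Changing one $\nu_i$ at a time to $0$ or $2$, we find
\[
\sum_\sigma W'_\sigma\sum_i\cosh(\kappa\delta_{\sigma i})=\mathrm{e}^{o(\kappa)} .
\]
Hence a block can be chosen for each $d$ such that $\max_i|\delta_{\sigma i}|\to0$. By compactness, some member of $\mathcal{B}$ agrees with $\mathrm{e}^\omega$ at the chosen points. The points were arbitrary, so compactness also provides one member that agrees with it on all of $[-R,R]$.

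Conversely, any $F\in\mathcal{B}$ is a uniform limit of finite products in $\mathcal{B}$ with rational $p_j$. A factor with $p=M_1/(M_0+M_1)$ and charge $q$ is realized exactly, for every $d$, by $M_0^{d-r}M_1^r$ copies of each exterior power $\Lambda^r$, all with charge $q$. Taking tensor products, adding $c\tr h$, and improving the approximation as $d$ grows gives Eq.~(\ref{eq-thermo}) with $\omega=\log F$.

Finally, with $\gamma_j=\log[p_j/(1-p_j)]$, the zeros of the entire function $F$ are $(\gamma_j+\mathrm{i}\pi l)/q_j$, $l$ odd. Those nearest to the real axis identify the factors of largest charge. Dividing these out and repeating identifies all factors. We have thus arrived at the general law.

\begin{quote}
(III) \emph{A function $\omega$ arises from ideal gases obeying the Pauli bound, in the sense of Eq.~(\ref{eq-thermo}), if and only if $\mathrm{e}^\omega\in\mathcal{B}$. The attainable distributions are exactly}
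\begin{equation}\label{eq-general}
\langle n\rangle=c+\sum_j\frac{q_j}{1+\exp(q_ju-\gamma_j)},\qquad c\geq0,\quad q_j>0,\quad c+\sum_jq_j\leq1,
\end{equation}
\emph{with real $\gamma_j$. The parameters are unique up to their order.}
\end{quote}

In particular the charges in Eq.~(\ref{eq-viete}) are the only possible ones. Any other uniform bound on the occupations is covered by rescaling $u$. For example, the exclusion statistics of \citet{haldane1991} and \citet{wu1994} with parameter $g>0$ satisfies $n'=-n(1-gn)[1+(1-g)n]$. For $g\neq1$ the right side is cubic, and comparison of orders shows that a meromorphic solution has no poles. Every nonconstant function (\ref{eq-general}) is meromorphic and has poles. That statistics therefore does not arise from ideal gases with uniformly bounded occupations.

Result (III) also settles the exact problem. Let each level have $a_j$ states of occupation $j/\ell$, with integers $a_j\geq0$ and $a_0>0$. Let $S$ be the corresponding product list, and write $Z(x)=\sum_{j=0}^\ell a_jx^j$ with $x=\mathrm{e}^{-u/\ell}$. Equation~(\ref{eq-class}) is the Laplace transform of $c+\sum_jq_jB_j$, where the $B_j$ are independent and take the values $0$ and $1$. With $J$ factors this sum takes at least $J+1$ values. So $Z/Z(1)\in\mathcal{B}$ requires finitely many factors, $c=0$, and integers $\ell q_j$. In other words,
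\begin{equation}\label{eq-poly}
Z(x)=a_0\prod_{j=1}^J\big(1+\theta_jx^{s_j}\big),\qquad \theta_j>0,\quad s_j\in\{1,2,\dots\}.
\end{equation}

This condition suffices for an exact realization. Collect the factors with $s_j=s$ into $Y_s(x^s)$, and let $s$ be the largest exponent. The other factors have no zero with $|\arg x|\leq\pi/s$, whereas every nonconstant polynomial in $x^s$ dividing $Z$ has one. Thus $Y_s(x^s)$ is the largest divisor of $Z$ which is a polynomial in $x^s$. Writing $Z=\sum_{r<s}x^rZ^{(r)}(x^s)$, this means that $Y_s$ is the greatest common divisor of the $Z^{(r)}$, so it has rational coefficients. By induction all $Y_s$ do. By Gauss's lemma they can be rescaled to integer polynomials whose product, times a positive integer, is $Z$.

For each of these, the dual Cauchy identity \citep[I.4]{macdonald1995} expands $\prod_{i\leq d}Y_s(y_i)$ in Schur polynomials with nonnegative coefficients. These are integers, because the Schur polynomials form an integral basis. The product is therefore a character of $U(d)$, as in \citet{medina2024}. Giving this representation the charge $s/\ell$, and taking the tensor product over $s$ with the appropriate number of copies, yields the gas.

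\begin{quote}
(IV) \emph{The counting $Z(x)$ is realized by an ideal gas for every $d$ if and only if it has the form (\ref{eq-poly}). If it does not, it cannot be realized in the sense of Eq.~(\ref{eq-thermo}) either.}
\end{quote}

The bounded statistics of \citet{medina2024} are the special case in which all $s_j=1$. For $Z=1+x+\dots+x^\ell$ all zeros lie on the unit circle, so all $\theta_j=1$, and $x=1$ gives $\ell+1=2^J$. The values of $\ell$ excluded in (II) thus remain excluded in the thermodynamic limit.

To summarize, partial population of states has a quantum mechanical basis for $\ell=2^m-1$ and for continuous filling, and for no other $\ell$ within the class of ideal gases. The realization is local and contains Fermions only. Every distribution attainable under the Pauli bound has the form (\ref{eq-general}), in which the Pauli principle appears as a bound on the sum of the charges.

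There is no conflict with the earlier no-go theorems. Equation~(\ref{eq-binary}) describes several species with different charges and masses, and it introduces no new exchange statistics. The negative statements rely on Eq.~(\ref{eq-ideal}) holding for all potentials and hoppings. They do not concern a single fine-tuned Hamiltonian, nor interacting models whose spectrum is not of this form. The smallest $d$ at which a given $\ell$ fails has not been determined, and unbounded occupations have not been classified.

\end{document}
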